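\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\hw}{\widehat{W}}
\newcommand{\hm}{\widehat{M}}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dive}{div}

\title[Volume pinching by Green function comparison]{Volume pinching and Weyl rigidity by comparison of Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Park proved that the volume deficit of a closed manifold with $\ric\ge(n-1)g$ is at most a dimensional multiple of $\fint(1-|\nabla b|^2)$, where $b$ is the substitute for distance built from the Green function. We give a short proof, with an explicit constant, in which curvature enters only through Bishop--Gromov comparison. The Green function exceeds its spherical model by a multiple of the volume deficit, and the energy of $b$ is the integral of a decreasing convex function of the Green function. We also derive the four-dimensional Weyl rigidity theorem of Kim and Park from one application of the maximum principle.
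\end{abstract}

\maketitle

\section{Introduction}

Under a lower Ricci bound, the Green function yields a smooth substitute for the distance from a point. Colding \cite{Col12} proved that its gradient has length at most one when $\ric\ge0$, and Manea \cite{Man25} did the same in positive Ricci curvature. In both settings, equality singles out the model space. Kim--Park \cite{KP26} then showed that almost equality on average in Manea's estimate forces almost maximal volume. The purpose of this note is to simplify the proofs of their two main theorems.

Throughout, $(M^n,g)$ is a closed connected Riemannian manifold with $n\ge3$ and $\ric\ge(n-1)g$, and integrals are taken against the Riemannian measure. Put
\[
a=\frac{n(n-2)}4,\qquad A=(n-2)\vol(\S^{n-1}),\qquad L=-\Delta+a,
\]
and denote by $G_p$ the positive solution of $LG_p=A\delta_p$. The substitute for distance and its integral gap are
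\[
b_p=2\arcsin\Big(\frac12G_p^{\frac1{2-n}}\Big),\qquad
\E_p(M,g)=\fint_M\big(1-|\nabla b_p|^2\big).
\]
On the unit sphere, with $r$ the distance from $p$, one has $b_p=r$ and $G_p=\Gamma(r)$, where
\[
\Gamma(r)=\big(2\sin(r/2)\big)^{2-n}.
\]

The first theorem is \cite[Theorem 1.1]{KP26}.

\begin{theorem}[Volume pinching]\label{thm:vol}
In each dimension $n\ge3$ there is $C_n>0$ such that
\[
1-\frac{\vol(M,g)}{\vol(\S^n)}\le C_n\,\E_p(M,g)
\]
for all closed connected $(M^n,g)$ with $\ric\ge(n-1)g$ and all $p\in M$.
\end{theorem}

We refer to \cite{KP26} for the optimality of the linear rate and for the sphere theorems that follow from it. The proof given there converts the volume deficit into a weighted integral gap by solving an ODE along the level sets of $b_p$, after discarding the critical set by means of \cite{NV17}. It then removes the weight using Manea's gradient estimate and Bochner identity, together with a preliminary volume bound obtained from the maximum principle of Wei--Ye \cite{WY09}.

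Our proof uses none of these tools, not even the estimate $|\nabla b_p|\le1$. It rests on two facts:
\[
G_p\ge\Gamma\big(d(p,\cdot)\big)+\kappa\Big(1-\frac{\vol(M)}{\vol(\S^n)}\Big)
\qquad\text{and}\qquad
\int_M|\nabla b_p|^2=\int_M\Psi(G_p).
\]
Here the constant $\kappa>0$ and the decreasing convex function $\Psi$ are explicit and depend only on $n$. The first fact comes from applying Laplacian comparison twice, and the second is an integration by parts. Inserting the first into the second leaves the average of an increasing function of the distance, which Bishop--Gromov comparison bounds by its value on the sphere.

The inequality $G_p\ge\Gamma(d(p,\cdot))$ without the volume term is \cite[Proposition 2.2]{Man25}, an elliptic analogue of the Cheeger--Yau comparison \cite{CY81}. The idea of using the resulting bound $G_x\ge2^{2-n}$ at every pole $x$ to turn an integral into a pointwise lower bound is taken from \cite[Lemma 2.6]{KP26}, where it is applied to the Bochner identity. For $\ric\ge0$, Huang--Luo--Zhou \cite{HLZ26} related the remainder in the Green function comparison to volume: when this remainder is regular at the pole, its value there controls the volume deficit of balls. An integration by parts like ours appears in dimension four in Gursky--Malchiodi \cite[Section 4]{GM25}.

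The second theorem, \cite[Theorem 1.4]{KP26}, concerns Einstein 4-manifolds. Given distinct points $p,q\in M$, set
\[
\hm=M\setminus\{q\},\qquad \hg=G_q^2\,g,\qquad \rho=(G_q/G_p)^{1/2},
\]
and let $\hw$ be the Weyl tensor of $\hg$.

\begin{theorem}[Weyl rigidity]\label{thm:weyl}
The following holds for a universal $c>0$. Let $(M^4,g)$ be closed and connected with $\ric=3g$, and let $\delta>0$. If
\[
|\hn\rho|_{\hg}\ge\delta\ \text{ on }M\setminus\{p,q\}
\qquad\text{and}\qquad
\sup_{\hm}\rho^2|\hw|_{\hg}\le c\delta^2,
\]
then $\hw$ vanishes and $(M,g)$ is isometric to the unit sphere $\S^4$.
\end{theorem}

Following the method of Lee--Park \cite{LP26}, the proof in \cite{KP26} establishes a monotonicity formula on $(\hm,\hg)$ and computes its asymptotics at both poles. We stay on $(M,g)$ and look at a maximum point of $|W|^2/\sqrt{G_pG_q}$. The use of the geometric mean of two positive solutions as a barrier is the supersolution construction from the theory of Hardy inequalities; see Devyver--Fraas--Pinchover \cite[Lemma 5.1]{DFP14}.

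\subsection*{Organization of the paper}
Section \ref{sec:vol} contains the proof of Theorem \ref{thm:vol}, and Section \ref{sec:weyl} that of Theorem \ref{thm:weyl}. The two arguments are independent.

\section{Volume pinching by Green function comparison}\label{sec:vol}

Write $d_x=d(x,\cdot)$, and set
\[
D=1-\frac{\vol(M)}{\vol(\S^n)},\qquad
m=2^{2-n},\qquad
\kappa=\frac{am^2}{A}\vol(\S^n).
\]
The function $\Gamma$ decreases strictly on $(0,\pi]$ to $\Gamma(\pi)=m$.

We use two standard properties of Green functions on closed manifolds. For smooth $f$, the function $\varphi(x)=\int_MG_xf$ is the smooth solution of $L\varphi=Af$. Near the pole, $G_p\sim d_p^{2-n}$ and $|\nabla G_p|=O(d_p^{1-n})$.

We also recall Bishop--Gromov comparison \cite[Chapter 7]{Pet16}. The cut locus of any point has measure zero, and in polar coordinates about that point,
\[
dV_g=J(r,\theta)\sin^{n-1}r\,dr\,d\theta,\qquad J(0,\theta)=1,\qquad \partial_rJ\le0,
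\]
up to the cut distance $\ell(\theta)\le\pi$. Consequently, for Borel functions $f\ge0$ on $(0,\pi)$,
\begin{align}
\int_Mf(d_p)&\le\int_{\S^n}f(r),\label{eq:bishop}\\
\fint_Mf(d_p)&\le\fint_{\S^n}f(r)\qquad\text{if $f$ is nondecreasing.}\label{eq:gromov}
\end{align}
Inequality \eqref{eq:bishop} holds because $J\le1$, and it shows that $0\le D<1$. For $f=1_{(t,\pi)}$, inequality \eqref{eq:gromov} is the usual statement that a ball of radius $t$ fills at least as large a fraction of $M$ as of $\S^n$. The general case follows by writing $f=\int_0^\infty1_{\{f>s\}}\,ds$.

\subsection{A lower bound for the Green function}
We begin with the weak form of Laplacian comparison for $\Gamma$.

\begin{lemma}\label{lem:comparison}
We have $a\int_{\S^n}\Gamma(r)=A$. Moreover, for every $x\in M$ and every smooth $\varphi\ge0$,
\begin{equation}\label{eq:comparison}
\int_M\Gamma(d_x)\,L\varphi\le A\varphi(x).
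\end{equation}
\end{lemma}

\begin{proof}
Let $w(r)=(n-2)\cos^n(r/2)$. From $\sin r=2\sin(r/2)\cos(r/2)$ we get
\[
\Gamma'(r)\sin^{n-1}r=-w(r),\qquad a\Gamma(r)\sin^{n-1}r=-w'(r).
\]
Integrating the second identity proves the first claim. Since $\Gamma(d_x)\in W^{1,1}(M)$, we may integrate by parts once and then pass to polar coordinates about $x$:
\begin{align*}
\int_M\Gamma(d_x)L\varphi=\int_M\big(\Gamma'\,\partial_r\varphi+a\Gamma\varphi\big)
&=-\int_{\S^{n-1}}\int_0^{\ell(\theta)}J\,\partial_r(w\varphi)\,dr\,d\theta\\
&\le-\int_{\S^{n-1}}\int_0^{\ell(\theta)}\partial_r(Jw\varphi)\,dr\,d\theta\le A\varphi(x).
\end{align*}
The two inequalities use $w\varphi\,\partial_rJ\le0$ and $Jw\varphi\ge0$, respectively.
\end{proof}

Applying the lemma twice brings in the volume deficit.

\begin{proposition}\label{prop:green}
On $M\setminus\{p\}$ we have $G_p\ge\Gamma(d_p)+\kappa D$.
\end{proposition}

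\begin{proof}
Take a smooth $f\ge0$ with $\int_Mf=1$, and let $\varphi(x)=\int_MG_xf$. Then $\varphi\ge0$ and $L\varphi=Af$, so \eqref{eq:comparison} gives
\[
\varphi(x)\ge\int_M\Gamma(d_x)f\ge m\qquad\text{for all }x\in M.
\]
We may therefore apply \eqref{eq:comparison} again, now to $\varphi-m$ at the point $p$:
\[
\int_M\Gamma(d_p)(Af-am)\le A\Big(\int_MG_pf-m\Big).
\]
Rearranging and using $A=a\int_{\S^n}\Gamma(r)$, we find
\begin{align*}
\int_M\big(G_p-\Gamma(d_p)\big)f
&\ge\frac{am}A\Big(\int_{\S^n}\Gamma(r)-\int_M\Gamma(d_p)\Big)\\
&\ge\frac{am^2}A\big(\vol(\S^n)-\vol(M)\big)=\kappa D,
\end{align*}
where the second inequality is \eqref{eq:bishop} for the function $\Gamma-m\ge0$. Since $f$ is arbitrary and $G_p-\Gamma(d_p)$ is continuous away from $p$, the proposition follows.
\end{proof}

In particular $b_p$ is well defined. Also $G_p>m$ on the set $\{0<d_p<\pi\}$, which has full measure, and $b_p$ is smooth there.

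\subsection{An energy identity and the volume estimate}
For $t>m$, define
\[
\Psi(t)=\sum_{k=0}^\infty\frac n{n+2k}\Big(\frac mt\Big)^{\frac{2k+2}{n-2}}.
\]
Each term of this convergent series is positive, strictly decreasing and convex, and hence so is $\Psi$.

\begin{lemma}\label{lem:energy}
We have $\displaystyle\int_M|\nabla b_p|^2=\int_M\Psi(G_p)$.
\end{lemma}

\begin{proof}
Let $u=\sin(b_p/2)=(m/G_p)^{1/(n-2)}$. Away from $p$, the equation $\Delta G_p=aG_p$ becomes $u\Delta u=(n-1)|\nabla u|^2-\frac n4u^2$. Thus, for each integer $k\ge0$,
\[
\dive\big(u^{2k+1}\nabla u\big)=(n+2k)u^{2k}|\nabla u|^2-\frac n4u^{2k+2}.
\]
Both $u$ and $|\nabla u|$ are bounded near $p$, so the flux of $u^{2k+1}\nabla u$ through $\partial B_\varepsilon(p)$ tends to zero with $\varepsilon$. The divergence theorem gives
\[
4\int_Mu^{2k}|\nabla u|^2=\frac n{n+2k}\int_Mu^{2k+2}.
\]
Almost everywhere, $u<1$ and $|\nabla b_p|^2=4|\nabla u|^2/(1-u^2)$. Summing over $k$ by monotone convergence proves the lemma.
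\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
The function
\[
F(t)=\fint_{\S^n}\Psi\big(\Gamma(r)+\kappa t\big),\qquad 0\le t\le1,
\]
depends only on $n$. Lemma \ref{lem:energy} on the unit sphere, where $b_p=r$, shows that $F(0)=1$. Like $\Psi$, the function $F$ is convex and strictly decreasing, so $F(1)<1$.

Note that $r\mapsto\Psi(\Gamma(r)+\kappa D)$ is increasing. Lemma \ref{lem:energy}, Proposition \ref{prop:green}, inequality \eqref{eq:gromov} and the convexity of $F$ give, in this order,
\begin{align*}
1-\E_p(M,g)=\fint_M\Psi(G_p)&\le\fint_M\Psi\big(\Gamma(d_p)+\kappa D\big)\\
&\le F(D)\le1-\big(1-F(1)\big)D.
\end{align*}
Hence the theorem holds with $C_n=\big(1-F(1)\big)^{-1}$.
\end{proof}

\begin{remark}
This constant satisfies $C_n\le(n-1)2^{3n/2-1}$. Indeed, let $u=\sin(r/2)$ and $\sigma=\kappa/m$. Then $\sigma=m/\fint_{\S^n}\Gamma\le1$, and also $\sigma=n2^{-n}\int_0^\pi\sin^{n-1}r\,dr\ge2^{1-n}$. Keeping only the term $k=0$ in $F(0)-F(1)$, we obtain
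\[
1-F(1)\ge\fint_{\S^n}u^2\Big(1-(1+\sigma u^{n-2})^{-\frac2{n-2}}\Big)
\ge\frac\sigma{n-1}\fint_{\S^n}u^n\ge\frac{2^{1-3n/2}}{n-1}.
\]
The second step uses concavity and $1-4^{-1/(n-2)}\ge1/(n-1)$. The third uses Jensen's inequality and $\fint_{\S^n}u^2=1/2$.
\end{remark}

\section{Weyl rigidity by the maximum principle}\label{sec:weyl}

Now let $n=4$ and $\ric=3g$, so that $L=-\Delta+2$. Quantities without a hat refer to $g$, and $|W|^2=W_{ijkl}W^{ijkl}$. For any local orientation, the classical Weitzenb\"ock formula for Einstein 4-manifolds (\cite{Der83}; see also \cite{Wu17}) states that
\[
\Delta|W^\pm|^2=2|\nabla W^\pm|^2+12|W^\pm|^2-144\det W^\pm.
\]
In the determinant, $W^\pm$ is regarded as a trace-free endomorphism of $\Lambda^\pm$, whose three eigenvalues satisfy $4\sum\lambda_i^2=|W^\pm|^2$. For numbers with sum zero one has $3\sqrt6\,|\lambda_1\lambda_2\lambda_3|\le(\sum\lambda_i^2)^{3/2}$, so $144|\det W^\pm|\le\sqrt6\,|W^\pm|^3$. Adding the two formulas, we get on all of $M$
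\begin{equation}\label{eq:weitzenbock}
\Delta|W|^2\ge\big(12-\sqrt6\,|W|\big)|W|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Take $c=1/\sqrt6$. The hypotheses give $\rho^2|\hw|_{\hg}\le c|\hn\rho|^2_{\hg}$. Since $|\hw|_{\hg}=G_q^{-2}|W|$ and $|\hn\rho|_{\hg}^2=G_q^{-2}|\nabla\rho|^2$, we have
\begin{equation}\label{eq:hypothesis}
\sqrt6\,|W|\le|\nabla\log\rho|^2\quad\text{and}\quad\nabla\rho\ne0
\qquad\text{on }M\setminus\{p,q\}.
\end{equation}
Let $h=\sqrt{G_pG_q}$, $X=\nabla\log G_p$ and $Y=\nabla\log G_q$. Away from the poles, $\dive X=2-|X|^2$ and $\dive Y=2-|Y|^2$, so
\begin{equation}\label{eq:barrier}
\frac{\Delta h}h=\frac{\dive(X+Y)}2+\frac{|X+Y|^2}4=2-\frac{|X-Y|^2}4=2-|\nabla\log\rho|^2.
\end{equation}

Suppose that $W\not\equiv0$. The quotient $|W|^2/h$ tends to zero at $p$ and $q$, so it attains a positive maximum $\mu$ at some other point. At that point $|W|^2-\mu h$ attains its maximum value zero, and \eqref{eq:weitzenbock}--\eqref{eq:barrier} yield
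\[
0\ge\Delta\big(|W|^2-\mu h\big)\ge\big(10-\sqrt6\,|W|+|\nabla\log\rho|^2\big)|W|^2\ge10|W|^2>0.
\]
This is absurd, so $W\equiv0$ and $\hw\equiv0$. Being Einstein, $g$ then has constant curvature one, and $M$ is the round $\S^4$ or $\RP^4$.

As in \cite{KP26}, we rule out $\RP^4$ by finding a critical point of $\rho$. Regard $p$ and $q$ as lines in $\R^5$, and choose a line $x$ orthogonal to both. The linear map equal to $1$ on $x$ and to $-1$ on $x^\perp$ induces an isometry of $\RP^4$ which fixes $p$, $q$ and $x$, and whose differential at $x$ is $-\mathrm{id}$. This isometry preserves $G_p$ and $G_q$, and therefore $\rho$. Hence $\nabla\rho(x)=0$, contradicting \eqref{eq:hypothesis}.
\end{proof}

\end{document}
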